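\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={150mm,235mm},centering]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Shafarevich morphism in positive characteristic]{A short construction of the Shafarevich morphism in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Yamanoi proved that every linear representation in positive characteristic of the fundamental group of a complex normal quasi-projective variety has a Shafarevich morphism. We give a short proof whose only analytic input is the local theory of harmonic maps of Gromov--Schoen and Korevaar--Schoen. There are two simplifications:
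\begin{enumerate}[label=\rm(\alph*)]
\item the required pluriharmonic maps of infinite energy are obtained in all dimensions at once, from one energy estimate and one cutoff argument;
\item character varieties are replaced by an argument on eigenvalues.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Main results}

\subsection{Existence of the Shafarevich morphism}
A Shafarevich morphism for a representation of $\pi_1(X)$ contracts exactly those subvarieties of $X$ on which the monodromy is finite. The purpose of this paper is to reprove the following theorem of Deng and Yamanoi \cite[Theorem A]{DY24}.

\begin{thmx}\label{A}
Let $K$ be a field of characteristic $p>0$, let $X$ be a complex normal quasi-projective variety, and let $\varrho:\pi_1(X)\to\GL_N(K)$ be a representation, with semisimplification $\varrho^{ss}$ over $\overline K$. There are a normal quasi-projective variety ${\rm Sh}_\varrho(X)$ and a dominant morphism ${\rm sh}_\varrho:X\to{\rm Sh}_\varrho(X)$ with connected general fibers for which the following conditions on a connected Zariski closed set $Z\subset X$ are equivalent:
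\begin{enumerate}[label=\rm(\alph*)]
\item ${\rm sh}_\varrho(Z)$ is a point;
\item $\varrho({\rm Im}[\pi_1(Z)\to\pi_1(X)])$ is finite;
\item $\varrho^{ss}({\rm Im}[\pi_1(Z_o^{\rm norm})\to\pi_1(X)])$ is finite for every irreducible component $Z_o$ of $Z$.
\end{enumerate}
\end{thmx}

The proof in \cite{DY24}, also presented in the survey \cite{Den25}, has three layers. The top layer studies the character scheme over $\bF_p$, using Seshadri's invariant theory and curves in the representation scheme. It rests on the Katzarkov--Eyssidieux reduction of a representation over a local field, constructed for quasi-projective varieties in \cite[Theorem H]{CDY22}. That construction rests in turn on the theory of pluriharmonic maps of infinite energy \cite{DaM21,BDDM}. We use no result of these papers. In our proof the top layer becomes the half-page argument of \S\ref{sec:sha}, based on Tits' embedding trick \cite[Lemma 4.1]{Tit72} and Schur's theorem on torsion linear groups.

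\subsection{Pluriharmonic maps of infinite energy}
Most of the difficulty lies in the bottom layer, which is the next theorem. Here $\Delta$ is the building of norms on $F^N$ (see \S\ref{sec:building}).

\begin{thmx}\label{B}
Let $D=\sum D_j\neq0$ be a simple normal crossing divisor on a projective manifold $\overline X$, and put $X=\overline X\setminus D$. Let $\tau:\pi_1(X)\to\GL_N(F)$ be an absolutely irreducible representation over a non-archimedean local field $F$ containing the eigenvalues of the monodromy around each $D_j$. There are a locally Lipschitz equivariant map $u:\widetilde X\to\Delta$ and a closed set $\cS\subset X$ of Hausdorff codimension at least two with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Near each point not lying over $\cS$, the map $u$ takes values in an apartment, and its coordinates $u_1,\dots,u_N$ are pluriharmonic.
\item Put $\lambda_\nu=2\partial u_\nu$ and $\prod_\nu(T-\lambda_\nu)=T^N+\sigma_1T^{N-1}+\dots+\sigma_N$. Each $\sigma_m$ extends to a global section of $\Sym^m\Omega_{\overline X}(\log D)$.
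\item At each point of $D_j=(z_j=0)$, this polynomial, evaluated on $z_j\partial_{z_j}$, has purely imaginary roots.
\end{enumerate}
\end{thmx}

The content of Theorem \ref{B} is known; see \cite[Theorem A]{BDDM} and \cite[Theorems A and C]{DeM24}. Jost and Zuo \cite{JZ97} sketched a construction of such maps. The complete proofs \cite{DaM21,BDDM} follow Mochizuki \cite{Moc07}. They treat curves, prove a uniqueness theorem, treat surfaces by a modified Bochner formula, and then glue the maps obtained on hypersurfaces by induction on the dimension.

We keep from \cite{Loh90,JZ97,Moc07,DaM21} the plan of solving Dirichlet problems with a model map as boundary value, and the use of a metric of Poincar\'e type. Two points let us omit the steps just listed.
\begin{itemize}
\item A barycenter of affine maps is already a good enough model, and a single inequality (Lemma \ref{lem:energy}) controls the energy on all strata of $D$.
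\item The error term in the ordinary Bochner formula involves only $d\chi\wedge d^cu$, where $\chi$ is the cutoff. Its dangerous part vanishes because $d\log|z_j|\wedge d\log|z_j|=0$, and the rest is bounded in $L^2$. Boundedness is enough.
\end{itemize}
Cutoff proofs of pluriharmonicity are classical \cite{Li90}, and so is the device that makes a merely bounded error sufficient (see for instance \cite{BCN97}). The passage from $u$ to a morphism by a spectral variety and an Albanese map is due to Katzarkov, Zuo and Eyssidieux \cite{Kat97,Zuo96,Eys04}; for open varieties see \cite{CDY22} and \cite[\S5]{Bru23}. We include a short proof of it.

\subsection{Structure of the paper}
The results that we quote on buildings and harmonic maps are stated in \S\ref{sec:prelim}. Theorem \ref{B} is proved in \S\ref{sec:harmonic}, and Theorem \ref{A} in \S\ref{sec:morphism}. The applications of Theorem \ref{A} given in \cite{DY24} are not treated here.

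\subsection*{Convention and notation}
\begin{itemize}
\item Varieties are complex and irreducible, and $\widetilde X$ is the universal cover of $X$.
\item The \emph{monodromy} of a representation of $\pi_1(X)$ on a connected space $Z\to X$ is the image of $\pi_1(Z)$.
\item We put $d^c=\sqrt{-1}(\bar\partial-\partial)$, so that $d^cx=dy$ when $x+\sqrt{-1}y$ is holomorphic.
\item The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.
\end{itemize}

\section{Technical preliminary}\label{sec:prelim}

\subsection{The building of norms}\label{sec:building}
Let $\Delta$ be the set of ultrametric norms on $F^N$, with the action $(gP)(\xi)=P(g^{-1}\xi)$ of $\GL_N(F)$. A basis $(b_\nu)$ defines an \emph{apartment}. It consists of the norms $\sum\xi_\nu b_\nu\mapsto\max e^{c_\nu}|\xi_\nu|$, and has coordinates $(c_\nu)\in\bR^N$.

We use the following facts \cite{GI63,Par00}. Any two norms lie in an apartment. On the intersection of two apartments the coordinates differ by a permutation and a translation. The Euclidean metrics of the apartments define an invariant complete CAT(0) metric, for which $\Delta$ is the product of a locally finite Euclidean building and a line. Translation along this line is the scaling of norms. In particular closed balls are compact, and
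\[
\dist(P,Q)\asymp\sup_{\xi\ne0}\big|\log P(\xi)-\log Q(\xi)\big|.
\]
A subgroup of $\GL_N(F)$ is bounded if and only if it fixes a norm.

The \emph{barycenter} of points $P_\alpha$ with weights $\phi_\alpha\geq 0$ of sum one is the minimizer of $\sum\phi_\alpha\dist(\cdot,P_\alpha)^2$. By \cite[Theorem 6.3]{Stu03}, the barycenters of $(P_\alpha,\phi_\alpha)$ and $(P'_\alpha,\phi'_\alpha)$ are at distance at most
\begin{equation}\label{eq:bary}
\sum\phi_\alpha\dist(P_\alpha,P'_\alpha)+{\rm diam}\{P'_\alpha\}\sum|\phi_\alpha-\phi'_\alpha|.
\end{equation}

\subsection{Harmonic maps}
A map from a Riemannian manifold $M$ to $\Delta$ is \emph{harmonic} if it minimizes energy locally. We quote four results.
\begin{enumerate}[label=(H\arabic*)]
\item A map $w$ of locally finite energy defines almost everywhere a nonnegative quadratic form $\xi\mapsto|\xi w|^2$, whose trace is the energy density $|dw|^2$. On almost every line of a coordinate field $\xi$, the map $w$ is absolutely continuous with speed $|\xi w|$ \cite[\S\S1.9, 2.3]{KS93}.
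\item Let $\Omega\Subset M$ be a domain with smooth nonempty boundary, and let $v:\widetilde M\to\Delta$ be locally Lipschitz and equivariant. Among equivariant maps equal to $v$ outside $\Omega$, there is one of least energy on $\Omega$. This is \cite[Theorem 2.2]{KS93}. Its proof applies unchanged to equivariant maps, since energy densities and the functions $\dist(w,w')$ descend to $M$.
\item A harmonic map is locally Lipschitz, with interior bounds depending only on the domain and the energy. The distance between two harmonic maps is subharmonic \cite[\S2.4]{KS93}. Consequently a locally uniform limit of harmonic maps of locally bounded energy is harmonic.
\item A harmonic map $u$ locally takes values in an apartment outside a closed set $\cS$ of Hausdorff codimension at least two. On every compact subdomain there are Lipschitz functions $0\le\theta_i\le1$ which vanish near $\cS$, tend to $1$ off $\cS$, and satisfy $\int|\nabla\nabla u|\,|d\theta_i|\to0$ \cite[Theorem 6.4]{GS92}.
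\end{enumerate}

We also need a standard removability statement.

\begin{lem}\label{lem:remove}
Let $E$ be a closed subset of a complex $n$-manifold with $\mathcal H^{2n-1}(E)=0$. A locally bounded function that is holomorphic off $E$ extends holomorphically. A locally Lipschitz function that is plurisubharmonic off $E$ is plurisubharmonic.
\end{lem}
\begin{proof}
Covering compact parts of $E$ by small balls gives cutoffs $\theta$ that vanish near $E$, with $\int(|1-\theta|+|d\theta|)$ arbitrarily small. Multiply the test forms by $\theta$ and integrate by parts once.
\end{proof}

\section{Pluriharmonic maps on quasi-projective manifolds}\label{sec:harmonic}
In this section we prove Theorem \ref{B}. Put $n=\dim X$.

\subsection{A metric of Poincar\'e type}
Let $s_j$ be the canonical section of $\mathcal O(D_j)$, and choose Hermitian metrics such that $t_j:=-\frac1{2\pi}\log\|s_j\|\ge1$. The forms $dd^ct_j$ extend smoothly to $\overline X$. For a sufficiently large K\"ahler form $\omega_0$ on $\overline X$ we have $\omega':=\omega_0-\sum t_j^{-1}dd^ct_j\asymp\omega_0$. We give $X$ the K\"ahler form
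\begin{equation}\label{eq:omega}
\omega=\omega_0-\sum dd^c\log t_j=\omega'+\sum t_j^{-2}\,dt_j\wedge d^ct_j,
\end{equation}
with Riemannian metric $g$ and volume form $dV$.

A \emph{chart} is a coordinate polydisk $U\subset\overline X$ whose coordinates extend past its closure, and in which $D=(z_1\cdots z_k=0)$. We renumber the components so that $D_j=(z_j=0)$ for $j\le k$. Define $\zeta_j=x_j+\sqrt{-1}y_j$ by $z_j=e^{-2\pi\zeta_j}$ for $j\le k$, and by $z_j=\zeta_j$ for $j>k$. For $j\le k$ we have $y_j\in\bR/\mathbb Z$ and $t_j=x_j+h_j$, with $h_j$ smooth on $\overline U$.

Let $e_1,\dots,e_{2n}$ be the vector fields $\partial_{x_j},\partial_{y_j}$. If $e_a$ belongs to an index $j\le k$, put $r_a=t_j$ and $\ep_a=|z_j|$. Otherwise put $r_a=\ep_a=1$. A smooth function $\phi$ on $\overline U$ satisfies $e_a\phi=O(\ep_a)$, and $\ep_ar_a^m$ is bounded for every $m$.

\begin{lem}\label{lem:metric}
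In a chart, write $g_{ab}=g(e_a,e_b)$ and $dV=J\,dx\,dy$. Then:
\begin{enumerate}[label=\rm(\roman*)]
\item $(g^{ab})\asymp{\rm diag}(r_a^2)$ and $g^{ab}=r_a^2\delta_{ab}+O(1)$;
\item $J\asymp\prod_{j\le k}t_j^{-2}$, and $\partial_{y_j}J=O(t_j|z_j|J)$ for $j\le k$.
\end{enumerate}
In particular $X$ has finite volume.
\end{lem}
\begin{proof}
Put $G=(g_{ab})$ and $\Lambda={\rm diag}(r_a^{-2})$. Substitute $dt_j=dx_j+dh_j$ and $d^ct_j=dy_j+d^ch_j$ in \eqref{eq:omega}. This gives $G\asymp\Lambda$ and
\[
g_{ab}=r_a^{-2}\delta_{ab}+O(r_a^{-2}\ep_b+r_b^{-2}\ep_a+\ep_a\ep_b).
\]
Thus $G=\Lambda+\Lambda B\Lambda$ with $B$ bounded. The identity $G^{-1}=\Lambda^{-1}-B+B\Lambda G^{-1}\Lambda B$ proves (i).

Next, $J=\det(r_ar_bg_{ab})^{1/2}\prod t_j^{-2}$, and the determinant is $\asymp1$. Its entries are polynomials in $t_l^{-1}$, $t_lz_l$ and $t_l\bar z_l$ ($l\le k$), with coefficients smooth on $\overline U$. These quantities are bounded, and their $\partial_{y_j}$-derivatives are $O(t_j|z_j|)$. This proves (ii).
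\end{proof}

\subsection{The model map}
Let $T_j$ be the monodromy around $D_j$. Let $L_j$ be the Euclidean length of the vector $(\log|\alpha|)_\alpha\in\bR^N$, where $\alpha$ runs over the eigenvalues of $T_j$. It depends only on $D_j$. In a chart, put $\ell_a=L_j$ if $e_a=\partial_{y_j}$ with $j\le k$, and $\ell_a=0$ otherwise.

\begin{lem}\label{lem:model}
We have $\dist(P,T_jP)\ge L_j$ for all $P\in\Delta$. There is a locally Lipschitz equivariant map $v:\widetilde X\to\Delta$ such that, on compact subsets of every chart $U\subset\overline X$,
\begin{equation}\label{eq:tame}
|e_av|\le\ell_a+O(\ep_a)\qquad(1\le a\le2n).
\end{equation}
\end{lem}
\begin{proof}
In a chart $U$ the operators $T_1,\dots,T_k$ commute. Let $F^N=\bigoplus V_\chi$ be their joint generalized eigenspace decomposition. On $V_\chi$ the operators $\chi_j^{-1}T_j$ are unipotent and commute. By the binomial formula they generate a bounded group, so they fix a norm $P_\chi$. Put
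\[
v_U(y)\Big(\sum\xi_\chi\Big)=\max_\chi\Big(P_\chi(\xi_\chi)\prod_{j\le k}|\chi_j|^{-y_j}\Big).
\]
This is an affine map into an apartment. It is equivariant over $U\setminus D$, and $|e_av_U|=\ell_a$. For $Q=v_U(0)$ and every $P$ we get
\[
mL_j=\dist(Q,T_j^mQ)\le2\dist(P,Q)+m\dist(P,T_jP).
\]
Letting $m\to\infty$ proves the first assertion.

Near a point $o\in\overline X$, condition \eqref{eq:tame} does not depend on the chart. Indeed, the two frames are bounded combinations of each other. If $o\in D_j$, the two fields $\partial_{\zeta_j}$ attached to $D_j$ differ by a combination with coefficients $O(|z_j|)$.

Cover $\overline X$ by finitely many charts $U$, with a smooth partition of unity $(\phi_U)$. Let $v$ be the barycenter of the $v_U$ with weights $\phi_U$. The function $\dist(v_U,v_{U'})$ is bounded near each point of $U\cap U'$, since for $j\le k$ its $\partial_{x_j}$-derivative is $O(|z_j|)$, which is integrable in $x_j$. As $e_a\phi_U=O(\ep_a)$, inequality \eqref{eq:bary} gives \eqref{eq:tame}.
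\end{proof}

\subsection{The energy estimate}
For an equivariant map $w$ of locally finite energy, define in a chart
\[
f_w^2=\sum_ar_a^2\big(|e_aw|-\ell_a\big)^2,\qquad f_w\geq 0.
\]

\begin{lem}\label{lem:energy}
Let $\psi\ge0$ be smooth with compact support in a chart $U$. There are $c,C>0$ such that every $w$ equal to $v$ outside a compact subset of $X$ satisfies
\[
\int\psi^2\big(|dw|^2-|dv|^2\big)\,dV\ge c\int\psi^2f_w^2\,dV-C.
\]
\end{lem}
\begin{proof}
At a point, realize the form in (H1) as the Gram matrix of Euclidean vectors $|e_aw|\,n_a$, with $|n_a|=1$. Split each vector as $\ell_an_a+(|e_aw|-\ell_a)n_a$ and expand. Lemma \ref{lem:metric}(i) gives
\[
|dw|^2\ge\sum r_a^2\ell_a^2+2\sum r_a^2\ell_a(|e_aw|-\ell_a)+cf_w^2-C(1+f_w).
\]
The same lemma and \eqref{eq:tame} give $|dv|^2\le\sum r_a^2\ell_a^2+C$. After changing the constants,
\begin{equation}\label{eq:point}
|dw|^2-|dv|^2\ge cf_w^2-C+2\sum_{j\le k}L_jt_j^2\big(|\partial_{y_j}w|-L_j\big).
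\end{equation}

Fix $j\le k$ and consider a circle on which only $y_j$ varies. By equivariance, (H1) and Lemma \ref{lem:model}, we have $\int_0^1(|\partial_{y_j}w|-L_j)\,dy_j\ge0$ on almost every such circle. Put $\kappa=\psi t_j\sqrt J$, and let $\kappa_0$ be its minimum on the circle. Lemma \ref{lem:metric}(ii) gives $\kappa-\kappa_0\le Ct_j^2|z_j|\sqrt J$, whence
\[
0\le\kappa^2-\kappa_0^2\le2\kappa(\kappa-\kappa_0)\le C\psi t_j^3|z_j|J\le C\psi J.
\]
Since $\big||\partial_{y_j}w|-L_j\big|\le f_w$, it follows that
\[
\int_0^1\psi^2t_j^2\big(|\partial_{y_j}w|-L_j\big)J\,dy_j\ge-C\int_0^1\psi f_wJ\,dy_j.
\]
Now integrate \eqref{eq:point} against $\psi^2dV$ over $\{x_1,\dots,x_k\le R\}$. The term $C\psi f_w$ is at most $\frac c2\psi^2f_w^2+C'$, and the volume is finite. Letting $R\to\infty$ proves the lemma.
\end{proof}

Fix finitely many charts $U$ and such functions $\psi_U$ with $\sum\psi_U^2=1$. For small $\delta>0$ the sets $U^\circ=\{\psi_U>\delta\}$ cover $\overline X$.

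\begin{proposition}\label{prop:exist}
There is an equivariant harmonic map $u:\widetilde X\to\Delta$ such that on each $U^\circ$
\begin{equation}\label{eq:est}
|e_au|\le\ell_a+f/r_a\qquad\text{for some } f\in L^2(U^\circ,dV).
\end{equation}
\end{proposition}
\begin{proof}
Exhaust $X$ by smooth domains $\Omega_m\Subset X$, and let $w_m$ be the minimizer given by (H2). Then $\int_X(|dw_m|^2-|dv|^2)\,dV\le0$. Summing Lemma \ref{lem:energy} over the charts shows that $f_{w_m}$ is bounded in each $L^2(U^\circ)$. So the energies of the $w_m$ are locally bounded, and by (H3) the $w_m$ are uniformly Lipschitz on compact sets for large $m$.

Fix $o\in\widetilde X$ and put $P_m=w_m(o)$. For each $\gamma\in\pi_1(X)$ the distance $\dist(P_m,\tau(\gamma)P_m)$ is bounded in $m$. Hence so is the operator norm of $\tau(\gamma)$ with respect to $P_m$. By Burnside's theorem the $\tau(\gamma)$ span the matrix algebra, so the elementary matrices $E_{\mu\nu}$ also have bounded operator norms. Let $(b_\nu)$ be the standard basis, and rescale $w_m$ so that $P_m(b_1)=1$. For $\xi=\sum\xi_\nu b_\nu$ we get
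\[
|\xi_\nu|=P_m(E_{1\nu}\xi)\le CP_m(\xi),\qquad P_m(b_\nu)=P_m(E_{\nu1}b_1)\le C.
\]
Thus $(P_m)$ is bounded in $\Delta$.

By the Arzel\`a--Ascoli theorem and (H3), a subsequence converges locally uniformly to an equivariant harmonic map $u$. We may assume that $f_{w_m}$ converges weakly to some $f$ in each $L^2(U^\circ)$. Integrate the inequality $|e_aw_m|\le\ell_a+f_{w_m}/r_a$ over coordinate boxes. Lower semicontinuity of length then gives \eqref{eq:est}.
\end{proof}

\subsection{Pluriharmonicity and logarithmic poles}
\begin{proof}[Proof of Theorem \ref{B}]
Take $u$ from Proposition \ref{prop:exist} and $\cS$ from (H4). Off $\cS$ the coordinates $u_\nu$ are harmonic functions, defined locally up to order and additive constants. We view $du$ as an $\bR^N$-valued form there. For (i) we may assume $n\ge2$.

Choose a smooth function $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_R=\prod_j\chi(t_j/R)$, the product being over all components of $D$. It has compact support in $X$.

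\medskip
\noindent{\it Step 1. The form $d\chi_R\wedge d^cu$ is bounded in $L^2(X)$ as $R\to\infty$.}
We work in one set $U^\circ$. By \eqref{eq:est} and Lemma \ref{lem:metric}(i), we have $du=\sum_{l\le k}p_l\,dy_l+O(f)$, with vectors $|p_l|\le L_l$. Applying the complex structure gives
\[
d^cu=-\sum_{l\le k}p_l\,dx_l+O(f).
\]
For large $R$ we have $d\chi_R=\sum_{j\le k}b_j(dx_j+dh_j)$. Here $b_j=O(1/R)$, and $b_j$ is supported in
\[
A_j=\{t_j\ge R,\ \ t_l\le2R\text{ for all }l\}.
\]
Now $|dh_j|=O(1)$, $|dx_l|=O(t_l)$ and $dx_j\wedge dx_j=0$. Therefore
\[
|d\chi_R\wedge d^cu|^2\le C\Big(1+f^2+\sum_{j\ne l}t_l^2\,\mathbf 1_{A_j}\Big).
\]
The first two terms are integrable. For $j\neq l$, Lemma \ref{lem:metric}(ii) gives
\[
\int_{A_j}t_l^2\,dV\le C\int_{R/2}^\infty\frac{dx_j}{x_j^2}\int_0^{3R}dx_l=6C.
\]

\medskip
\noindent{\it Step 2. Proof of {\rm(i)}.}
The form $\Psi=\sum_\nu d^cu_\nu\wedge dd^cu_\nu\wedge\omega^{n-2}$ is well defined on $X\setminus\cS$. Since $u_\nu$ is harmonic, the real $(1,1)$-form $dd^cu_\nu$ is primitive. Hence $d\Psi=-c_n|dd^cu|^2dV$ with $c_n>0$. Apply Stokes' formula to $\theta_i\chi_R^2\Psi$, with $\theta_i$ as in (H4). For fixed $R$, the term containing $d\theta_i$ tends to zero, because $du$ is locally bounded. Thus
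\[
\int\theta_i\chi_R^2|dd^cu|^2\le C\int\theta_i\chi_R\,|d\chi_R\wedge d^cu|\,|dd^cu|+o(1)\qquad(i\to\infty).
\]
By Step 1 and the Cauchy--Schwarz inequality, the upper limit of the left side is bounded independently of $R$. Fatou's lemma gives $dd^cu\in L^2(X\setminus\cS)$. The same inequality now yields
\[
\int\chi_R^2|dd^cu|^2\le C\,\|dd^cu\|_{L^2({\rm supp}\,d\chi_R)}.
\]
The support of $d\chi_R$ leaves every compact set, so the right side tends to zero. Hence $dd^cu=0$.

\medskip
\noindent{\it Step 3. Proof of {\rm(ii)}.}
The $\sigma_m$ are holomorphic on $X\setminus\cS$ and locally bounded on $X$. They extend to $X$ by Lemma \ref{lem:remove}. In $U^\circ$, let $\xi$ be a constant combination of the fields $\partial_{\zeta_j}$, which form a frame of $T_{\overline X}(-\log D)$. The function $|\sigma_m(\xi)|^{2/m}$ is plurisubharmonic, and is at most $C(1+f^2)$ by \eqref{eq:est}. Apply the mean value inequality on polydisks of a fixed small radius in the coordinates $\zeta$. By Lemma \ref{lem:metric}(ii) we obtain $|\sigma_m(\xi)|^{2/m}\le C\prod t_j^2$ near each point of $D\cap U^\circ$. A holomorphic function of such logarithmic growth extends across $D$.

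\medskip
\noindent{\it Step 4. Proof of {\rm(iii)}.}
Let $j\le k$. Off $\cS$ we have $|\partial_{x_j}u|^2=\sum_\nu(\re\lambda_\nu(\partial_{\zeta_j}))^2$. By (ii) and the continuity of roots, the right side extends continuously to $U^\circ$. If it were nonzero at a point of $D_j$, then \eqref{eq:est} would give $f\ge ct_j$ near that point. This is impossible, since $t_j^2\,dV$ has infinite mass there. As $\partial_{\zeta_j}=-2\pi z_j\partial_{z_j}$, this proves (iii).
\end{proof}

\section{Shafarevich morphism in positive characteristic}\label{sec:morphism}

\subsection{Katzarkov--Eyssidieux reduction}
\begin{thm}\label{thm:red}
Let $X$ be a normal quasi-projective variety, and let $\tau:\pi_1(X)\to\GL_N(F)$ be absolutely irreducible, with $F$ a non-archimedean local field. There is a morphism $s_\tau$ from $X$ to a quasi-projective variety for which the following conditions on a connected Zariski closed set $Z\subset X$ are equivalent:
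\begin{enumerate}[label=\rm(\alph*)]
\item $s_\tau(Z)$ is a point;
\item $\tau$ has bounded monodromy on $Z$;
\item $\tau$ has bounded monodromy on $Z_o^{\rm norm}$ for every irreducible component $Z_o$ of $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $X$ is not compact: treat $X\times\mathbb A^1$ and restrict to $X\times\{0\}$. Let $\mu:X'\to X$ be a projective resolution, and write $X'=\overline{X'}\setminus D$ as in Theorem \ref{B}. The map $\mu$ is proper with connected fibers, so it pulls connected coverings back to connected coverings. Hence $\pi_1(X')\to\pi_1(X)$ is surjective. Likewise $\mu^{-1}(Z)$ is connected and $\pi_1(\mu^{-1}(Z))\to\pi_1(Z)$ is surjective. After a finite extension of $F$, Theorem \ref{B} applies to $\mu^*\tau$ and gives $u$, $\cS$ and the $\sigma_m$.

\medskip
\noindent{\it Step 1. The spectral variety.}
In the total space of $\Omega_{\overline{X'}}(\log D)^{\oplus N}$, consider the tuples $(\eta_\nu)$ satisfying
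\[
\prod_\nu(T-\eta_\nu)=T^N+\sigma_1T^{N-1}+\dots+\sigma_N.
\]
They form an algebraic set which is finite over $\overline{X'}$, since the coordinates of the $\eta_\nu$ satisfy monic equations. Its image contains $X'\setminus\cS$, so some component dominates $\overline{X'}$. Let $\pi:\overline Y\to\overline{X'}$ come from a log resolution of this component, and put $Y=\pi^{-1}(X')$. The tautological sections $\eta_\nu$ of $\pi^*\Omega_{\overline{X'}}(\log D)$ define logarithmic $1$-forms on $Y$.

These forms are pullbacks of invariant forms on the quasi-Albanese variety of $Y$ \cite{Iit76}. Let $B$ be the largest connected algebraic subgroup on which all these invariant forms vanish. Let $A$ be the quotient by $B$, and $a:Y\to A$ the induced morphism. For a morphism $\varphi:V\to Y$ from a smooth variety,
\begin{equation}\label{eq:alb}
a\circ\varphi\text{ is constant}\iff\varphi^*\eta_\nu=0\text{ for all }\nu.
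\end{equation}
The direct implication holds because the forms descend to $A$. Conversely, the differences of points in the image of $V$ generate a connected algebraic subgroup of the quasi-Albanese variety. This subgroup is the image of some $V^{2m}$ under a signed sum map. The forms therefore vanish on it, so it lies in $B$.

\medskip
\noindent{\it Step 2. Comparison with a linear map.}
Let $u_Y:\widetilde Y\to\Delta$ be the pullback of $u$, and put $h=(\re\int\eta_\nu)_\nu:\widetilde Y\to\bR^N$. Let $E\subset\widetilde Y$ be the set of points lying over $\cS$ or over the critical locus of $\pi$. It is closed, and $\mathcal H^{2n-1}(E)=0$, where $n=\dim X$. Near a point outside $E$, the $\eta_\nu$ are the $\pi^*\lambda_\nu$ in some order. So there $u_Y=\iota\circ h$ for an isometry $\iota$ of $\bR^N$ onto an apartment. This has two consequences.
\begin{enumerate}[label=(\arabic*)]
\item \emph{For a smooth path $\gamma$ from $y$ to $y'$, we have $\dist(u_Y(y),u_Y(y'))\le{\rm length}(h\circ\gamma)$.} We may assume that $\gamma$ lies in a coordinate ball. By Fubini's theorem, almost every small translate of $\gamma$ avoids $E$ at almost all times. Along such a translate $u_Y$ and $h$ have equal speeds almost everywhere. Now pass to the limit.
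\item \emph{For $P\in\Delta$, the function $\dist(u_Y,P)^2-|h|^2$ is plurisubharmonic.} The CAT(0) inequality says that $\dist(\iota(\cdot),P)^2-|\cdot|^2$ is convex on $\bR^N$, and $h$ is pluriharmonic. This proves the assertion off $E$, and Lemma \ref{lem:remove} applies.
\end{enumerate}

\begin{claim}\label{claim}
If $\tau$ has bounded monodromy on a smooth curve $\varphi:V\to Y$, then $a\circ\varphi$ is constant.
\end{claim}
\begin{proof}
Choose $P\in\Delta$ fixed by this monodromy. The function $\dist(u_Y,P)^2$ descends to a function $\Phi$ on $V$, which is subharmonic by (2).

Let $z$ be a coordinate at a puncture of $V$, and extend $\varphi$ there as a map to $\overline Y$. In a chart of $\overline{X'}$, the residue of $\varphi^*\eta_\nu$ is $\sum_jm_j\,\eta_\nu(z_j\partial_{z_j})$, where $m_j$ is the order of vanishing of $z_j\circ\pi\circ\varphi$. It is purely imaginary by Theorem \ref{B}(iii). Hence $dh=\beta\,d\arg z+O(|dz|)$ for some $\beta\in\bR^N$. By (1), applied to radii and to arcs of at most one turn, $\Phi$ is bounded near the puncture.

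Thus $\Phi$ extends to a subharmonic function on a compact curve, and is constant. By (2), $-|h|^2$ is then subharmonic on $\widetilde V$. As $h$ is harmonic, it is constant on $\widetilde V$. The claim follows from \eqref{eq:alb}.
\end{proof}

\noindent{\it Step 3. Descent to $X$.}
The morphism $q=\mu\circ\pi:Y\to X$ is proper, surjective and generically finite, say of degree $m$. By Claim \ref{claim}, $a$ contracts every curve in a fiber of $q$. So $a$ factors through the Stein factorization $Y\to Y_1\to X$.

Let $Y_2$ be the normalization of $X$ in a Galois closure of $\mathbb C(Y_1)/\mathbb C(X)$. The Galois group permutes the $m$ conjugate maps $Y_2\to Y_1\to A$. Since $X$ is normal, it is the quotient of $Y_2$ by this group. We obtain a morphism
\[
s_\tau:X\to\Sym^mA
\]
such that the cycle $s_\tau(x)$ has support $a(q^{-1}(x))$. As $Z$ is connected, $s_\tau(Z)$ is a point if and only if $a(q^{-1}(Z))$ is finite.

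\medskip
\noindent{\it Step 4. The equivalences.}
The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Every irreducible curve in $q^{-1}(Z)$ has a smooth finite cover whose map to $X$ factors through some $Z_o^{\rm norm}$. By Claim \ref{claim} it is contracted by $a$. Hence $a(q^{-1}(Z))$ is finite.

(a)$\Rightarrow$(b). Write $q^{-1}(Z)$ as a finite union of smooth locally closed subvarieties. The map $a$ is constant on each of them. By \eqref{eq:alb} and (1), $u_Y$ is locally constant over each of them. Since fundamental groups of varieties are countable, $u$ takes only countably many values on the preimage of $\mu^{-1}(Z)$ in $\widetilde{X'}$. Being continuous, $u$ is constant on each connected component of this preimage. By equivariance, the monodromy on $\mu^{-1}(Z)$ fixes a point of $\Delta$. It equals the monodromy on $Z$, which is therefore bounded.
\end{proof}

\subsection{Construction of the Shafarevich morphism}\label{sec:sha}
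\begin{proof}[Proof of Theorem \ref{A}]
The group $\pi_1(X)$ is finitely generated, so the irreducible summands $\varrho_i$ of $\varrho^{ss}$ are defined over a finitely generated field $k\subset\overline K$. Every embedding $\iota$ of $k$ in an algebraic closure of $\bF_p((t))$ has its image in a local field. Let $\mathcal T$ be the set of all the resulting absolutely irreducible representations $\iota\circ\varrho_i$.

For $\tau\in\mathcal T$, the set $\{(x,x'):s_\tau(x)=s_\tau(x')\}$ is Zariski closed in $X\times X$. By noetherianity, finitely many of these sets have the same intersection as all of them. Let $s$ be the product of the corresponding morphisms $s_\tau$. Define ${\rm Sh}_\varrho(X)$ to be the normalization of $\overline{s(X)}$ in the algebraic closure of its function field inside $\mathbb C(X)$. It is normal, and quasi-projective because it is finite over $\overline{s(X)}$. Since $X$ is normal, $s$ lifts to a dominant morphism ${\rm sh}_\varrho:X\to{\rm Sh}_\varrho(X)$, whose general fibers are connected. A connected set $Z$ is contracted by ${\rm sh}_\varrho$ if and only if it is contracted by every $s_\tau$.

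(b)$\Rightarrow$(c). This holds because $\ker\varrho\subset\ker\varrho^{ss}$.

(c)$\Rightarrow$(a). Every $\tau\in\mathcal T$ has finite monodromy on every $Z_o^{\rm norm}$. Apply Theorem \ref{thm:red}.

(a)$\Rightarrow$(b). Let $\gamma\in{\rm Im}[\pi_1(Z)\to\pi_1(X)]$, and let $\alpha$ be an eigenvalue of $\varrho(\gamma)$. It is an eigenvalue of some $\varrho_i(\gamma)$. Suppose that $\alpha$ is transcendental over $\bF_p$, and complete it to a transcendence basis of $k(\alpha)$. The field $\bF_p((t))$ has infinite transcendence degree, so there is an embedding $\iota$ of $k(\alpha)$ in its algebraic closure with $\iota(\alpha)=t$. Then $\iota\circ\varrho_i(\gamma)$ has the eigenvalue $t$ and generates an unbounded group. This contradicts Theorem \ref{thm:red}.

Hence all eigenvalues of $\varrho(\gamma)$ are roots of unity, and a power of $\varrho(\gamma)$ is unipotent. In characteristic $p$ unipotent matrices have finite order. The monodromy of $\varrho$ on $Z$ is thus a torsion group, and it is finitely generated because $\pi_1(Z)$ is. By Schur's theorem, a finitely generated torsion subgroup of $\GL_N(K)$ is finite, for any field $K$ \cite[(9.9)]{Lam01}. This proves (b).
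\end{proof}

\end{document}
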